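\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\scl}{cup^{st}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\ber{\mathfrak b}
\def\gp{\mathfrak p}
\def\gq{\mathfrak q}
\def\wt{\widetilde}
\def\ov{\overline}
\def\pa{\partial}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

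\begin{document}

\title[Manifolds of given dimension and LS category]
{Fundamental groups of manifolds of given dimension and
Lusternik--Schnirelmann category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dranishnikov, Katz and Rudyak asked for a description of the fundamental groups of closed $n$-manifolds of Lusternik--Schnirelmann category $m$. For $n\ge4$ and $m<n$ we answer this question for all finitely presented groups with torsion, and for all those whose rational and integral homological dimensions agree. Such a group $\pi$ occurs if and only if $\min\{\hd\pi,2\}<m\le(n+\hd\pi)/2$. For an arbitrary group we prove that the categories which occur form an interval. We also show that the criterion does not extend to all groups: there is a group with a finite classifying space for which the upper bound is attained by complexes, but by no closed manifold of any dimension.
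\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Lusternik--Schnirelmann category (LS category) is normalized as in \cite{CLOT}, so that a point has category $0$. Manifolds are smooth and connected, and $\pi$ denotes a finitely presented group.

A closed manifold of category $1$ is a homotopy sphere. Dranishnikov, Katz and Rudyak \cite{DKR} proved that a closed manifold of category $2$ and dimension at least $3$ has free fundamental group. They then posed the general problem of describing, for given $n$ and $m$, the fundamental groups of closed $n$-manifolds of category $m$. They showed that all nontrivial groups occur when $m\ge3$ and $n\ge2m-1$, and that all non-free groups occur when $(n,m)=(4,3)$. Later Dranishnikov \cite{Dr2} found the restriction
\begin{equation}\label{e:dr}
\cat X\le\frac{\dim X+\cd\pi_1(X)}2,
\end{equation}
valid for all complexes. Equality holds for the product of a closed aspherical manifold with $\mathbb{CP}^k$. For a general group, however, the constructions of \cite{DKR} stop at about half the dimension.

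In this paper we treat the whole range $m<n$. Let $\hd\pi$ be the homological dimension of $\pi$, that is, the supremum of all $d$ with $H_d(\pi;A)\ne0$ for some $\Z\pi$-module $A$. Using $\Q\pi$-modules instead, we get $\hd_\Q\pi\le\hd\pi$. Put
\[
\eps(\pi)=\min\{\hd\pi,2\}+1.
\]
This is $1$ for the trivial group, $2$ for the other free groups, and $3$ for non-free groups.

\begin{thm}\label{t:main}
Let $n\ge4$ and $m<n$. Assume that $\pi$ has torsion, or that $\hd_\Q\pi=\hd\pi$, or that $2m\le n+2$. Then $\pi$ is the fundamental group of a closed $n$-manifold of LS category $m$ if and only if
\[
\eps(\pi)\le m\le\frac{n+\hd\pi}2.
\]
\end{thm}

The condition $\hd_\Q\pi=\hd\pi$ holds, for example, for duality groups and for right-angled Artin groups. A group with torsion has infinite homological dimension, which gives the following.

\begin{cor}
Every finitely presented group with torsion is the fundamental group of a closed $n$-manifold of LS category $m$ whenever $3\le m<n$.
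\end{cor}

The value $m=n$ is of a different nature. It is taken exactly by essential manifolds \cite{Ber,KR}, and a cyclic group of odd prime order then occurs only for odd $n$ \cite{DKR}. The next theorem holds for all groups and includes this value. Let $c_n(\pi)$ be the largest category of a closed $n$-manifold with fundamental group $\pi$.

\begin{thm}\label{t:interval}
For every $\pi$ and every $n\ge4$, the LS categories of closed $n$-manifolds with fundamental group $\pi$ are exactly the integers $m$ with $\eps(\pi)\le m\le c_n(\pi)$.
\end{thm}

Theorem \ref{t:main} leaves out the torsion-free groups with $\hd_\Q\pi<\hd\pi$, such as those of Bestvina and Mess \cite{BM}. If the dimension of such a group is detected by the mod $p$ homology of a subgroup, the criterion still holds for large $n$.

\begin{thm}\label{t:modp}
Let $3\le d=\hd\pi<\infty$, and suppose that $H_d(\pi';\F_p)\ne0$ for some subgroup $\pi'\subset\pi$ and some prime $p$. Then
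\[
c_n(\pi)=\lfloor(n+d)/2\rfloor\quad\text{for all }n\ge d+\log_3d+2.
\]
\end{thm}

This range is optimal up to an additive constant.

\begin{thm}\label{t:log}
For infinitely many $d$ there is a group $\pi$ with a finite $d$-dimensional classifying space and $H_d(\pi;\F_3)\ne0$, such that $c_n(\pi)<\lfloor(n+d)/2\rfloor$ for some $n>d+\log_3d-4$.
\end{thm}

One might still expect the criterion to hold for every group once $n$ is large enough. This is false.

\begin{thm}\label{t:never}
There is a finite aspherical complex $K$ such that $\dim K=\hd\pi_1(K)=34$, and every closed manifold $M$ with $\pi_1(M)\cong\pi_1(K)$ satisfies
\[
\cat M\le\frac{\dim M+33}2.
\]
\end{thm}

The complexes $K\times(S^2)^j$ give equality in \eqref{e:dr}. Thus Theorem \ref{t:never}, like the theorem of \cite{DKR}, is a restriction imposed by Poincar\'e duality. One cannot repair the criterion by using $\hd_\Q$ instead of $\hd$: the groups constructed for Theorem \ref{t:log} have $\hd_\Q\pi<d$, and Theorem \ref{t:modp} applies to them.

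For all groups and all $n\ge4$ our arguments give
\[
\min\Bigl\{n-1,\Bigl\lfloor\frac{n+\hd_\Q\pi}2\Bigr\rfloor\Bigr\}
\le c_n(\pi)\le\frac{n+\hd\pi}2.
\]
We do not determine $c_n(\pi)$ for every torsion-free group, and we leave the following open.

\begin{question}
Is there a group with $\hd\pi=\infty$ for which $c_n(\pi)-n/2$ is bounded?
\end{question}

The idea of the proofs is as follows. Given a nonzero class in $H_d(\pi;A)$, we look for a closed $(d+2j)$-manifold on which it is Poincar\'e dual to a product of $j$ two-dimensional classes with local coefficients. After surgery, such a manifold has fundamental group $\pi$ and category at least $d+j$. To obtain the smaller categories we double thickened skeleta; in a stable range, doubling raises the category by exactly one. Conversely, equality in \eqref{e:dr} forces the existence of such a product. Steenrod operations obstruct this. For Theorem \ref{t:never} the obstruction comes from the identity $Sq^0=1$, combined with commutative algebra over the group ring of $\Z^{14}$.

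Section \ref{s:upper} contains the upper bound. Doubles are studied in Section \ref{s:double}, and Theorem \ref{t:interval} is proved in Section \ref{s:interval}. Theorems \ref{t:main} and \ref{t:modp} are proved in Section \ref{s:large}. Section \ref{s:equality} analyzes the case of equality, and Sections \ref{s:reflection} and \ref{s:never} are devoted to Theorems \ref{t:log} and \ref{t:never}.

\section{Homological dimension and upper bounds}\label{s:upper}

We identify $\Z\pi$-modules with local coefficient systems on $B\pi$, and omit pullbacks from the notation for coefficients. Put $A^\vee=\Hom(A,\Q/\Z)$. Since $\Q/\Z$ is injective, evaluation gives isomorphisms
\begin{equation}\label{e:dual}
H^k(X;A^\vee)\cong H_k(X;A)^\vee,\qquad
H_k(L;A^\vee)\cong H^k(L;A)^\vee
\end{equation}
for every complex $X$ and every finite complex $L$.

Let $I\subset\Z\pi$ be the augmentation ideal and $\ber\in H^1(\pi;I)$ the Berstein--\v Svarc class. It is universal: every class in $H^k(\pi;A)$ is the image of $\ber^k$ under a homomorphism $I^{\otimes k}\to A$, see \cite{DR}.

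If $\hd\pi\le1$, then $I$ is flat and finitely presented, hence projective. So $\cd\pi\le1$, and $\pi$ is free by \cite{St}. This justifies the description of $\eps(\pi)$ given above.

\begin{thm}[\cite{Dr2}]\label{t:dr}
Let $X$ be a connected simplicial complex with fundamental group $\pi$. If the classifying map $X\to B\pi$ can be deformed into the $d$-skeleton, then $\cat X\le(\dim X+d)/2$.
\end{thm}

\begin{cor}\label{c:upper}
A closed $n$-manifold $M$, $n\ge3$, with fundamental group $\pi$ satisfies $\eps(\pi)\le\cat M\le(n+\hd\pi)/2$.
\end{cor}

\begin{proof}
The first inequality restates the results on categories $1$ and $2$ quoted in the Introduction. For the second, let $d=\hd\pi<\infty$. If $d\le1$, then $B\pi$ is a point or a graph, and Theorem \ref{t:dr} applies.

Let $d\ge2$, and let $f\colon L\to B\pi$ be a map of a finite complex of dimension $k>d$. The only obstruction to deforming $f$ into $B\pi^{(k-1)}$ is a class of the form $f^*\alpha$ with $\alpha\in H^k(\pi;A)$. It vanishes by \eqref{e:dual}, because $H_k(\pi;A^\vee)=0$. The deformed map lands in a finite subcomplex of dimension at most $k-1$, and we can repeat the argument for the inclusion of this subcomplex. Hence the classifying map of $M$ deforms into $B\pi^{(d)}$.
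\end{proof}

We will use the following standard observation twice.

\begin{lemma}\label{l:cover}
Let $X$ be path connected and let $\varphi\colon X\to\Pi$ be a map to a compact polyhedron of dimension at most $k$. Suppose that each point of $\Pi$ has a neighborhood whose preimage is contractible in $X$. Then $\cat X\le k$.
\end{lemma}

\begin{proof}
Take a fine triangulation of $\Pi$. For each $i\le k$, the barycenters of the $i$-simplices have disjoint open stars in the barycentric subdivision. The preimage of the union of these stars is contractible in $X$, and these $k+1$ preimages cover $X$.
\end{proof}

\section{Stable cup-length and doubles}\label{s:double}

We use homology and cohomology with coefficients in a parametrized spectrum $\cE$ over a connected finite complex $X$, see \cite{MS}. Thus $H^0(X;\cE)=[S_X,\cE]$, where $S_X$ is the constant sphere spectrum, and cup products take values in fiberwise smash products. Call a class \emph{reduced} if it vanishes over a point.

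\begin{definition}
The \emph{stable cup-length} $\scl X$ is the largest $k\ge0$ for which there are reduced classes $u_i\in H^0(X;\cE_i)$ with $u_1\cdots u_k\ne0$.
\end{definition}

Taking fiberwise Eilenberg--MacLane spectra, we see that $\scl X$ is at least the cup-length of $X$ with local coefficients.

\begin{rem}
This invariant is a close relative of the $Q$-category of Scheerer, Stanley and Tanr\'e \cite{SST}, which was studied for manifolds by Moyaux and Vandembroucq \cite{MV}. The next lemma is the usual comparison of such an invariant with $\cat$.
\end{rem}

\begin{lemma}\label{l:stable}
We have $\scl X\le\cat X$. Equality holds if $X$ is homotopy equivalent to a complex of dimension at most $2\cat X-3$.
\end{lemma}

\begin{proof}
A reduced class vanishes on every open set contractible in $X$, so the inequality follows from the usual argument with relative products.

A fibration has a stable cohomotopy Euler class, with coefficients in its fiberwise unreduced suspension. If the fibers are $r$-connected and the base has homotopy dimension at most $2r+1$, this class vanishes if and only if there is a section \cite[Section 3]{KW}. The Euler class $e$ of the path fibration is reduced. The Euler class of its $k$-fold fiberwise join is $e^k$, since the unreduced suspension of a join is the smash product of the unreduced suspensions. This join has $(k-2)$-connected fibers, and for $k=\cat X$ it has no section by the Ganea--\v Svarc theorem \cite{CLOT}. Hence $e^k\ne0$.
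\end{proof}

\begin{thm}\label{t:double}
Let $N$ be a compact manifold with nonempty boundary, and let $DN$ be its double. Then
\[
\scl N+1\le\cat DN\le\cat N+1.
\]
\end{thm}

\begin{proof}
Write $DN=N_+\cup N_-$. Let $i_\pm\colon N\to N_\pm$ be the identifications and $\rho\colon DN\to N$ the folding map. Choose open neighborhoods $V_\pm$ of $N_\pm$ that deformation retract onto $N_\pm$. The inclusion of $V_\pm$ into $DN$ is homotopic to the restriction of $i_\pm\rho$. So if $U_0,\dots,U_k$ is an open cover of $N$ by sets contractible in $N$, then all sets $\rho^{-1}(U_a)\cap V_\pm$ are contractible in $DN$. Partitions of unity for the covers $\{\rho^{-1}(U_a)\}$ and $\{V_\pm\}$ give a map $DN\to\Delta^k\times\Delta^1$ to which Lemma \ref{l:cover} applies. This proves the upper bound.

Now let $k=\scl N$ and let $u\in H^0(N;\cE)$ be a nonzero product of $k$ reduced classes. Let $\cF$ be the cofiber of $\Sigma^\infty_N(\pa N)_+\to S_N$. For every parametrized spectrum $\cG$ we have
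\[
H^0(N,\pa N;\cG)=[\cF,\cG],\qquad H_0(N,\pa N;\cG)=H_0(N;\cF\wedge\cG).
\]
Let $v\in H^0(N,\pa N;\cF)$ be the class of the identity. Then $vu$ is the morphism $1\wedge u\colon\cF\to\cF\wedge\cE$. If $\tau$ is the tangent bundle, the induced homomorphism
\[
H_0(N;S^{-\tau}\wedge\cF)\to H_0(N;S^{-\tau}\wedge\cF\wedge\cE)
\]
sends the fundamental class $[N]$ to $[N]\cap u$. By Poincar\'e--Lefschetz duality for parametrized spectra \cite[Chapters 18 and 19]{MS}, the map
\[
[N]\cap-\colon H^0(N;\cE)\to H_0(N,\pa N;S^{-\tau}\wedge\cE)
\]
is an isomorphism. Hence $vu\ne0$.

By excision, $v$ defines a class in $H^0(DN,N_-;\rho^*\cF)$. Its image $\ov v$ in $H^0(DN;\rho^*\cF)$ is reduced. The homomorphism
\[
H^0(DN,N_-;\rho^*\cG)\to H^0(DN;\rho^*\cG)
\]
is injective for every $\cG$, because $\rho^*$ splits the restriction to $N_-$ in all degrees. Therefore $\ov v\cdot\rho^*u\ne0$, and $\cat DN\ge k+1$.
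\end{proof}

\begin{rem}\label{r:pi}
If the $n$-manifold $N$ is built from handles of index at most $n-2$, then $\pi_1(DN)=\pi_1(N)$. Indeed, $N\times[0,1]$ is obtained from its boundary $DN$ by attaching handles of index at least $3$.
\end{rem}

\section{Intermediate values of the LS category}\label{s:interval}

We begin with the categories up to about half the dimension. For nontrivial groups the following is essentially contained in \cite{DKR}.

\begin{lemma}\label{l:low}
If $m\ge\eps(\pi)$ and $2m-n\le\min\{\hd\pi,2\}$, then there is a closed $n$-manifold of category $m$ with fundamental group $\pi$.
\end{lemma}

\begin{proof}
Put $h=\min\{\hd\pi,2\}$ and $d=2m-n$. There is a compact $(h+2)$-manifold $N_0$ with fundamental group $\pi$ that is built from handles of index at most $h$. It is homotopy equivalent to the $h$-skeleton of a model of $B\pi$. Hence $\cat N_0\le h$, and $\ber^h$ is nonzero on $N_0$. The manifold
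\[
N=N_0\times(S^2)^{m-1-h}\times D^{h-d}
\]
has dimension $n$ and is built from handles of index at most $2m-2-h\le n-2$. Cup products and the product inequality give $\scl N=\cat N=m-1$. By Theorem \ref{t:double} and Remark \ref{r:pi}, its double is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:interval}]
The value $\eps(\pi)$ occurs by Lemma \ref{l:low}, and smaller values are excluded by Corollary \ref{c:upper}. Let $M$ be a closed $n$-manifold with fundamental group $\pi$, and let $\eps(\pi)\le m<\cat M$. Corollary \ref{c:upper} gives $2m-n\le\hd\pi$. So if $2m-n\le2$, the value $m$ occurs by Lemma \ref{l:low}.

Assume that $2m-n\ge3$. Choose a handle decomposition of $M$, and let $N_i$ be the union of the handles of index at most $i$. Then
\[
\cat N_2\le2\le m-1,\qquad\cat N_{i+1}\le\cat N_i+1\quad(i\ge2).
\]
In particular, $\cat N_{n-2}\ge\cat M-2\ge m-1$. Hence $\cat N_i=m-1$ for some $i$ with $2\le i\le n-2$. Since $i\le n-2\le2(m-1)-3$, Lemma \ref{l:stable} gives $\scl N_i=m-1$. Thus $DN_i$ has category $m$ and fundamental group $\pi$.
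\end{proof}

\section{Manifolds of large LS category}\label{s:large}

\begin{definition}\label{d:real}
Let $d\ge3$ and $j\ge1$. The pair $(d,j)$ is \emph{realized} in a group $\pi$ if there are a closed oriented $(d+2j)$-manifold $M$, a map $f\colon M\to B\pi$, $\Z\pi$-modules $A_i$, and classes $x_i\in H^2(M;A_i)$ such that
\[
f_*([M]\cap x_1\cdots x_j)\ne0\quad\text{in }H_d(\pi;A_1\otimes\cdots\otimes A_j).
\]
\end{definition}

Here $M$ may as well be disconnected, since we can pass to a component. If $(d,j)$ is realized in an arbitrary subgroup $\pi'\subset\pi$ with all $A_i=\F_p$, then it is realized in $\pi$. To see this, replace $A_1$ by $\F_p[\pi/\pi']$ and use Shapiro's lemma.

\begin{lemma}\label{l:surgery}
If $(d,j)$ is realized in $\pi$, then $c_n(\pi)\ge\lfloor(n+d)/2\rfloor$ for all $n\ge d+2j$.
\end{lemma}

\begin{proof}
The product with $S^2$ realizes $(d,j+1)$. So it suffices to treat $n=d+2j$ and $n=d+2j+1$.

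Since $\pi$ is finitely presented and $M$ is oriented, finitely many surgeries over $B\pi$ on spheres of dimensions $0$ and $1$ make $f$ an isomorphism on fundamental groups. Their trace $W$ satisfies $H^3(W,M;A_i)=0$, so the classes $x_i$ extend over $W$. The homology class in Definition \ref{d:real} is the same at the two ends of $W$. We may therefore assume that $\pi_1(M)=\pi$. By \eqref{e:dual} and the universality of $\ber$,
\[
f^*\ber^d\cdot x_1\cdots x_j\ne0.
\]
Hence $\cat M\ge d+j$.

Let $N\subset M$ be the union of the handles of index at most $d+2j-2$. The class $f^*\ber^d\cdot x_1\cdots x_{j-1}$ has degree $d+2j-2$, so it remains nonzero on $N$. The double of $N\times[0,1]$ has dimension $d+2j+1$ and fundamental group $\pi$. Its category is at least $d+j$ by Theorem \ref{t:double}.
\end{proof}

\begin{prop}\label{p:torsion}
If $\pi$ has torsion, then $(d,1)$ is realized for all $d\ge3$.
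\end{prop}

\begin{proof}
It suffices to work in a subgroup $\Z/p$, $p$ prime, with coefficients $\F_p$. For odd $k$ let $L^k=S^k/(\Z/p)$ be a lens space. If $d$ is odd, take $M=L^d\times S^2$ and the generator of $H^2(S^2;\F_p)$. If $d$ is even, take $M=L^{d+1}\times S^1$ and the product of generators of $H^1(L^{d+1};\F_p)$ and $H^1(S^1;\F_p)$. In both cases we obtain a generator of $H_d(\Z/p;\F_p)$.
\end{proof}

\begin{prop}\label{p:rational}
If $3\le d\le\hd_\Q\pi$, then $(d,1)$ is realized.
\end{prop}

\begin{proof}
By dimension shifting, there are a $\Q\pi$-module $A$ and a nonzero class $a\in H_d(\pi;A)$. Take a functorial model of $K(A,2)$ and form the bundle
\[
q\colon X=E\pi\times_\pi K(A,2)\to B\pi.
\]
It has a section, so the fundamental class of the fiber extends to a class $\iota\in H^2(X;A)$. The nonzero rows of the rational Serre spectral sequence are
\[
E^2_{*,2k}=H_*(\pi;\operatorname{Sym}^kA).
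\]
Multiplication by $2$ on $A$ induces a self-map of the bundle that acts on the row $2k$ by $2^k$. The differentials commute with it, so they all vanish. Thus $a\in E^2_{d,2}$ is represented by a class $z\in H_{d+2}(X;\Q)$ supported over the $d$-skeleton, and $q_*(z\cap\iota)=\pm a$. By Thom's theorem \cite{Th}, a nonzero multiple of $z$ is represented by a closed oriented manifold. Let $x_1$ be the pullback of $\iota$ to this manifold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The inequalities are necessary by Corollary \ref{c:upper}. Suppose they hold, and put $d=2m-n\le\hd\pi$. If $d\le2$, apply Lemma \ref{l:low}. If $d\ge3$, then $(d,1)$ is realized by Proposition \ref{p:torsion} or Proposition \ref{p:rational}. Since $m<n$, we have $n\ge d+2$, and Lemma \ref{l:surgery} gives $c_n(\pi)\ge m$. Now apply Theorem \ref{t:interval}.
\end{proof}

For an odd prime $p$, let $Q_0,Q_1,\dots$ be the Milnor operations. They are anticommuting derivations of degrees $2p^i-1$. Let $T_c=B(\Z/p)^c$, let $t_1,\dots,t_c$ be a basis of $H^1(T_c;\F_p)$, and put $s_a=Q_0t_a$. Since $Q_it_a=s_a^{p^i}$ and $Q_is_a=0$, we have
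\begin{equation}\label{e:moore}
Q_0\cdots Q_{c-1}(t_1\cdots t_c)=\pm\det\bigl(s_a^{p^i}\bigr)\ne0.
\end{equation}
The use of these classes in bordism goes back to Conner and Floyd \cite{CF}.

\begin{prop}\label{p:modp}
Let $\pi'$ be a group with $H_d(\pi';\F_p)\ne0$, $d\ge3$, and let $j\ge1$. If $p=2$, or if $d+2j\le2p^{2j}-2$, then $(d,j)$ is realized in $\pi'$ with all $A_i=\F_p$.
\end{prop}

\begin{proof}
Let $0\ne a\in H_d(\pi';\F_p)$. If $p=2$, then $a$ is represented by a closed manifold $V$, possibly nonorientable \cite{Th}. The sphere bundle $M$ of $\det TV\oplus\R^2$ is an orientable manifold, and the mod $2$ class dual to a section realizes $(d,1)$. Products with $S^2$ give all $j$.

Let $p$ be odd. Put $c=2j$, $Q=Q_0\cdots Q_{c-1}$ and $t=t_1\cdots t_c$. By \eqref{e:moore} there is a homogeneous class $h\in H_*(T_c;\F_p)$ with $\la Qt,h\ra=1$. Letting $Q$ act on homology, put
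\[
z=Q(a\times h)\in H_{d+c}(B\pi'\times T_c;\F_p).
\]
For $\alpha\in H^d(\pi';\F_p)$ we have
\begin{equation}\label{e:slant}
\la\alpha\times t,z\ra=\pm\la Q(\alpha\times t),a\times h\ra=\pm\la\alpha,a\ra,
\end{equation}
since the terms in which some $Q_i$ acts on $\alpha$ vanish for reasons of degree.

Recall from \cite{JW,Wi} the cofiber sequences
\[
\Sigma^{2p^i-2}BP\la i\ra\to BP\la i\ra\to BP\la i-1\ra
\xrightarrow{\ \Delta_i\ }\Sigma^{2p^i-1}BP\la i\ra,
\]
where $BP\la-1\ra=H\F_p$. The map $\Delta_i$ covers a nonzero multiple of $Q_i$ under the reductions to $H\F_p$. Applying $\Delta_{c-1}\cdots\Delta_0$ to $a\times h$, we see that $z$ lifts to $BP\la c-1\ra$-homology. The fiber of $BP\to BP\la c-1\ra$ has no homotopy below degree $2p^c-2$. As $d+c\le2p^c-2$, the class $z$ lifts to $BP$-homology, and hence to $p$-local complex bordism.

So a multiple of $z$ prime to $p$ is represented by a closed oriented manifold $M$. Let $x_i$ be the pullback of $t_{2i-1}t_{2i}$. By \eqref{e:slant}, the image of $[M]\cap x_1\cdots x_j$ in $H_d(\pi';\F_p)$ is a nonzero multiple of $a$.
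\end{proof}

\begin{proof}[Proof of Theorem \ref{t:modp}]
Put $j=\lfloor(n-d)/2\rfloor$. Then $2j\ge\log_3d+1$. For odd $p$ we have $p^{2j}\ge d$ and $p^{2j}\ge2j+2$, so $d+2j\le2p^{2j}-2$. The theorem follows from Proposition \ref{p:modp}, Lemma \ref{l:surgery} and Corollary \ref{c:upper}.
\end{proof}

\section{The case of equality}\label{s:equality}

We now show that equality in \eqref{e:dr} is always explained by a cup product, provided that $\pi$ has a finite classifying space of dimension $\cd\pi\ge3$. For $j=0$ the next proposition is a form of the Berstein--\v Svarc theorem \cite{Ber,Sv}. The proof combines obstruction theory with the idea, used in \cite{Dr2}, of intersecting sets that lift to the universal cover with sets that deform into the $1$-skeleton. See also \cite{Dr1} for the case $\cat M=\dim M-1$.

A tilde denotes the lift to the universal cover, and $H^*_c$ is cohomology with compact supports.

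\begin{prop}\label{p:equality}
Let $K$ be a finite aspherical simplicial complex of dimension $d\ge3$ with fundamental group $\pi$. Let $M$ be a closed manifold of dimension $n=d+2j$, $j\ge0$, and let $u\colon M\to K$ induce an isomorphism of fundamental groups. If $\cat M=d+j$, then there are a $\Z\pi$-module $B$ and a class $x\in H^2(M;B)$ such that the homomorphism
\[
\lambda\colon H^d_c(\wt K;\Z)\to B^{\otimes j},\qquad
\lambda(\alpha)=\la\wt x^{\,j},[\wt M]\cap\wt u^*\alpha\ra,
\]
is nonzero.
\end{prop}

\begin{proof}
Put $m=d+j$ and triangulate $M$. By \cite{Mi} there is a principal bundle $E\to M$ with contractible total space. Its structure group $\cG$ acts on $\wt K$ through $\pi_0(\cG)=\pi$. Let $\Phi$ be the part of $E$ over the $1$-skeleton $M^{(1)}$. This is a connected $\cG$-space, so its $r$-fold join $\Phi^{*r}$ is $(2r-2)$-connected. Inside the contractible $\cG$-space $\wt K\times\Phi^{*\infty}$ consider
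\[
T=\bigcup_{s=0}^d\wt K^{(s)}\times\Phi^{*(m-s)}
\ \subset\
T'=\bigl(\wt K^{(d-1)}\times\Phi^{*\infty}\bigr)\cup\bigl(\wt K\times\Phi^{*j}\bigr).
\]

We claim that the bundle $E\times_{\cG}T\to M$ has no section. A section is an equivariant map $E\to T$. Projecting to $K$ and to the join coordinates, we get from it a map
\[
\varphi\colon M\to\bigcup_{s=0}^dK^{(s)}\times\Delta^{m-s-1}
\]
to a polyhedron of dimension $m-1$. Let $U\subset M$ be the open set on which the first component of $\varphi$ lies in a given open star and a given join coordinate is positive. The first condition implies that $U$ lifts to $\wt M$. The second gives a bundle map $E|_U\to\Phi$. Since $E$ is a universal bundle, the inclusion of $U$ is then homotopic to a map into $M^{(1)}$. It therefore factors up to homotopy through the inclusion $\wt M^{(1)}\to\wt M$, which is null-homotopic. Lemma \ref{l:cover} gives $\cat M\le m-1$, a contradiction.

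The space $T'$ is obtained from $T$ by attaching copies of the pairs
\[
(D^s,S^{s-1})\times(\Phi^{*\infty},\Phi^{*(m-s)}),\qquad s=0,\dots,d-1.
\]
Such a pair is $(2m-s-1)$-connected, and $2m-s-1\ge2m-d=n$. So $(T',T)$ is $n$-connected, and $E\times_{\cG}T'\to M$ has no section either.

This last bundle is fiber homotopy equivalent to the fiberwise join of the bundle with fiber $\wt K^{(d-1)}$ and $j$ copies of the bundle with fiber $\Phi$. Its fiber is $(n-2)$-connected, so its primary obstruction is nonzero. The primary obstruction of a join is the product of the homological primary obstructions of the factors \cite{Sv}. Hence
\[
u^*\kappa\cdot x^j\ne0,
\]
where $x\in H^2(M;B)$ with $B=H_1(\Phi)$, and $\kappa\in H^d(K;C)$ with $C=H_d(\wt K,\wt K^{(d-1)})$. The module $C$ is free of finite rank. So there is a class $\alpha\in H^d(K;\Z\pi)=H^d_c(\wt K;\Z)$ such that $u^*\alpha\cdot x^j$ is nonzero in
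\[
H^n(M;\Z\pi\otimes B^{\otimes j})=H^n_c(\wt M;B^{\otimes j})\cong B^{\otimes j}.
\]
This element is $\pm\lambda(\alpha)$.
\end{proof}

\section{Groups obtained by reflection}\label{s:reflection}

We recall the reflection group trick of Davis \cite[Section 11.1]{Da}, which we use in the manner of \cite{BM}. Let $(N,\Lambda)$ be a finite simplicial pair such that $N$ is aspherical with fundamental group $G$, and $\dim\Lambda<\dim N=d$. After subdivision, $\Lambda$ is a flag complex with vertex set $S$. For $s\in S$ let $N_s$ be the closed star of $s$ in the barycentric subdivision of $\Lambda$. Put
\[
K=\bigl((\Z/2)^S\times N\bigr)/\sim,
\]
where $(g,y)\sim(g',y)$ if $g-g'$ lies in the subgroup generated by those $s$ for which $y\in N_s$. Davis's theorem says that the finite $d$-dimensional complex $K$ is aspherical. Put $\pi=\pi_1(K)$.

Each copy $g\times N$ is a retract of $K$. The components of its preimage in $\wt K$ are called \emph{chambers}. A chamber is a copy of $\wt N$, and its stabilizer in $\pi$ is a copy of $G$. Let $\wt\Lambda\subset\wt N$ be the preimage of $\Lambda$. For each chamber, extension by zero is a $G$-equivariant cochain map
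\begin{equation}\label{e:chamber}
C^*_c(\wt N,\wt\Lambda)\to C^*_c(\wt K).
\end{equation}

\begin{lemma}\label{l:reflection}
The group $H^d_c(\wt K;\Z)$ is generated by the images of $H^d_c(\wt N,\wt\Lambda;\Z)$ under the maps \eqref{e:chamber}. If $H_d(N,\Lambda;A)\ne0$ for a $\Z G$-module $A$, then $H_d(K;A)\ne0$, and so $\hd\pi=d$.
\end{lemma}

\begin{proof}
Every $d$-simplex of $\wt K$ lies in a chamber and is not contained in its copy of $\wt\Lambda$. This gives the first claim. Let $c$ be a nonzero relative $d$-cycle, and consider the nonzero chain $\sum_g(-1)^{|g|}g\times c$, where $|g|$ is the number of nonzero coordinates of $g$. It is a cycle, because each simplex of the subdivided $\Lambda$ lies in some $N_s$, where the contributions of $g$ and $g+s$ cancel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:log}]
Let $p=3$, $j\ge1$, $k=2j+2$ and $e=3^{k+1}$. Let $\beta$ be the integral Bockstein homomorphism, and let $\zeta\in H^*(\Sigma T_{k+1};\F_3)$ be the suspension of $t_1\cdots t_{k+1}$. By \eqref{e:moore}, the class
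\[
\theta=\beta Q_1\cdots Q_k\zeta\in H^e(\Sigma T_{k+1};\Z)
\]
is nonzero modulo $3$.

The space $\Sigma T_{k+1}$ is simply connected and has finite skeleta, and its reduced homology is annihilated by $3$. Hence its cellular $e$-chains have a basis $\{c_i\}$ such that each $\pa c_i$ is $0$, $c_i'$ or $3c_i'$, where the $c_i'$ form part of a basis. The torsion class $\theta$ vanishes on integral cycles. So its reduction is nonzero on some $c_i$ with $\pa c_i=3c_i'$. Using the relative Hurewicz theorem, attach to the $(e-1)$-skeleton one $e$-cell representing $c_i$. We obtain a finite $e$-dimensional complex $\Lambda$ with a map to $\Sigma T_{k+1}$ such that the pullback of $\theta$ generates $H^e(\Lambda;\Z)=\Z/3$. We may take $\Lambda$ to be simplicial.

Let $N$ be the cone on $\Lambda$, put $d=e+1$, and form $K$ and $\pi$ as above. By Lemma \ref{l:reflection}, $H_d(\pi;\F_3)\ne0$, and $H^d_c(\wt K;\Z)$ is generated by classes $\beta Q_1\cdots Q_k\eta$ with $\eta\in H^*_c(\wt K;\F_3)$. In particular, $\hd_\Q\pi<d$.

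Let $M$ be a closed manifold of dimension $n=d+2j$ with classifying map $u\colon M\to K$. The operations $Q_i$ annihilate the Thom class of an oriented bundle, since $H^*(BSO;\F_3)$ is concentrated in even degrees. Hence $Q_i$ is zero as a map into $H^n_c(\wt M;\F_3)$. For $y\in H^{2j+1}(\wt M;\F_3)$ the derivation property now gives
\[
\la y\cdot Q_1\cdots Q_k\wt u^*\eta,[\wt M]\ra
=\pm\la Q_1\cdots Q_ky\cdot\wt u^*\eta,[\wt M]\ra.
\]
The operation $Q_1\cdots Q_k$ has excess $k$ \cite{Kr}, so it annihilates the class $y$ of degree $k-1$. By Poincar\'e duality, $Q_1\cdots Q_k\wt u^*\eta=0$. Thus $\wt u^*$ vanishes on $H^d_c(\wt K;\Z)$. Proposition \ref{p:equality} and Corollary \ref{c:upper} give $\cat M<d+j$. Finally,
\[
n=d+\log_3(d-1)-3>d+\log_3d-4.\qedhere
\]
\end{proof}

\section{A group for which the bound is never attained}\label{s:never}

The obstruction of the previous section disappears as $j$ grows. To find one that persists, we use the action of the group on $\wt M$. The argument is in the spirit of Carlsson's counterexample to Steenrod's problem on equivariant Moore spaces \cite{Ca}, and of its treatment through varieties of modules by Benson and Habegger \cite{BH}.

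\subsection*{A subvariety of a torus}

Consider the $14$ polynomials
\[
t_i,\quad1+t_i\quad(1\le i\le4),\qquad t_i+t_k\quad(1\le i<k\le4)
\]
in $\F_2[t_1,\dots,t_4]$. Let $V$ be the domain obtained by inverting them. Let $\Gamma\cong\Z^{14}$ be the free abelian group, written multiplicatively, with one generator $h_\ell$ for each of these polynomials $\ell$. Put $R=\F_2\Gamma$. The homomorphism $R\to V$, $h_\ell\mapsto\ell$, is onto. Its kernel $\gp$ is generated by the reductions of the ten elements
\[
h_{1+t_i}-1-h_{t_i},\qquad h_{t_i+t_k}-h_{t_i}-h_{t_k}
\]
of $\Z\Gamma$, which we call $f_1,\dots,f_{10}$. Each of them eliminates a new variable, so $2,f_1,\dots,f_{10}$ is a regular sequence in $\Z\Gamma$.

Let $Y$ be the zero set of $\gp$ in the torus $\mathbb T=\Hom(\Gamma,\ov\F_2^{\times})$. It is isomorphic to an open subset of affine $4$-space, so it is irreducible of dimension $4$.

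\begin{lemma}\label{l:sidon}
For $g\in\mathbb T$, $g\ne1$, there is at most one $y\in Y$ with $gy\in Y$.
\end{lemma}

\begin{proof}
Let $y$ and $gy$ have coordinates $t_i$ and $t_i'$, so that $\ell(t')=g_\ell\,\ell(t)$ for all $\ell$. Since $gy\ne y$, we have $g_{t_i}\ne1$ for at least one $i$. For any such $i$ put $a=g_{t_i}$ and $b=g_{1+t_i}$. Then $(a+b)t_i=1+b$. If $a=b$, this forces $a=1$. So $a\ne b$, and $t_i$ is determined by $g$.

Fix such an $i$, and let $k$ be an index with $g_{t_k}=1$. Then $t_i'+t_k=c(t_i+t_k)$ with $c=g_{t_i+t_k}$. Since $t_i'\ne t_i$, we have $c\ne1$, and $t_k$ is determined as well.
\end{proof}

Tensor products of $R$-modules are taken over $\F_2$, with the diagonal action of $\Gamma$.

\begin{lemma}\label{l:ext}
Let $E_1,\dots,E_j$ be indecomposable injective $R$-modules such that $V$ embeds in $E_1\otimes\cdots\otimes E_j$. Then, after renumbering,
\[
\Ext^b_R(V,E_1\otimes E_1\otimes E_2\otimes\cdots\otimes E_j)=0\quad\text{for }b\le3.
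\]
\end{lemma}

\begin{proof}
By the theory of Matlis \cite[\S18]{Mat}, $E_i$ is the injective hull of $R/\gq_i$ for a prime ideal $\gq_i$. The submodules annihilated by the powers of $\gq_i$ exhaust $E_i$, and their successive quotients are vector spaces over the fraction field $k_i$ of $R/\gq_i$. So $E_1\otimes\cdots\otimes E_j$ has an exhaustive increasing filtration whose quotients are direct sums of copies of $k_1\otimes\cdots\otimes k_j$. Hence $\gp$ is an associated prime of the $R$-module $k_1\otimes\cdots\otimes k_j$.

Let $Y_i\subset\mathbb T$ be the zero set of $\gq_i$. Its irreducible components are Galois conjugate. The ring $k_1\otimes\cdots\otimes k_j$ is a localization of the coordinate ring over $\F_2$ of $Y_1\times\cdots\times Y_j$, which is reduced because $\F_2$ is perfect. Its $R$-algebra structure comes from the multiplication $\mathbb T^j\to\mathbb T$. So $\gp$ is the contraction of a minimal prime of this coordinate ring. Since $Y$ is irreducible, this means that $Y$ is the closure of $Z_1\cdots Z_j$ for some irreducible components $Z_i\subset Y_i$.

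Renumber so that $Z_1$ is infinite, and choose distinct points $a,a'\in Z_1$. Multiplication by $a'/a$ takes the subset $aZ_2\cdots Z_j$ of $Y$ into $Y$. By Lemma \ref{l:sidon}, each of $Z_2,\dots,Z_j$ is a point, and then $Z_1$ is a translate of $Y$. Thus $Y_2,\dots,Y_j$ are finite, and $Y_1$ is a finite union of translates of $Y$.

Now put $S=k_1\otimes k_1\otimes k_2\otimes\cdots\otimes k_j$. It is a localization of a smooth $\F_2$-algebra, hence regular. It is also a localization of the coordinate ring of $Y_1\times Y_1\times Y_2\times\cdots\times Y_j$, all of whose components have dimension $8$. The zero set of $\gp$ in this variety is a finite union of sets isomorphic to
\[
\{(y,y')\in Y\times Y\mid gyy'\in Y\},\qquad g\in\mathbb T.
\]
By Lemma \ref{l:sidon}, the fiber of such a set over $y$ has at most one point unless $y=g^{-1}$. So these sets have dimension at most $4$, and every prime ideal of $S$ containing $\gp S$ has height at least $4$.

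As $S$ is regular, the local cohomology $H^b_\gp(S)=H^b_{\gp S}(S)$ vanishes for $b\le3$. Therefore $\Ext^b_R(V,S)=0$ for $b\le3$. The module in the statement has an exhaustive increasing filtration whose quotients are direct sums of copies of $S$, and $\Ext^b_R(V,-)$ commutes with direct limits. The lemma follows.
\end{proof}

\subsection*{An obstruction to cup products}

Let $\ov P$ be the Koszul complex of $f_1,\dots,f_{10}$ over $R$. It is a free resolution of $V$ with $\ov P_0=R$.

\begin{prop}\label{p:sq}
Let $F$ be a space with an action of $\Gamma$, and let $z\colon\ov P_*\to C_{*+c}(F;\F_2)$ be an $R$-linear chain map, where $c>0$. Then there is a nonzero $g\in V$ such that every product of classes of degrees $2$ and $3$ in $H^*(F;\F_2)$ vanishes on $z_*(g)\in H_c(F;\F_2)$.
\end{prop}

\begin{proof}
Let $C$ be the singular chain complex of $F$ modulo $2$. For $q=2,3$ embed $C_q/\pa C_{q+1}$ in an injective $R$-module $J_q$. This gives an $R$-linear cocycle $C_q\to J_q$, from which every $\F_2$-valued $q$-cocycle is obtained by applying a linear functional. For each sequence $q_1,\dots,q_j\in\{2,3\}$ with sum $c$, evaluating the cup product of these cocycles on the image of $z_*$ gives an $R$-linear map
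\[
V\to J_{q_1}\otimes\cdots\otimes J_{q_j}.
\]
We need a nonzero element in the common kernel of these maps. Decompose $J_2$ and $J_3$ into indecomposable summands. As $V$ is cyclic, only finitely many components of our maps are nonzero. A finite intersection of nonzero ideals in a domain is nonzero. So it suffices to show that no component is injective.

Suppose that a component $\psi\colon V\to E_1\otimes\cdots\otimes E_j$ is injective. Renumber as in Lemma \ref{l:ext}, and put $E'=E_2\otimes\cdots\otimes E_j$ and $q=q_1\le3$. Then
\[
\psi(g)=\la y\cup y',z_*(g)\ra
\]
for $R$-linear cocycles $y\colon C_q\to E_1$ and $y'\colon C_{c-q}\to E'$.

Let $W$ be the standard free resolution of $\F_2$ over $\F_2[\Z/2]$, with generators $w_i\in W_i$. Let $\nabla\colon W\otimes C\to C\otimes C$ be Steenrod's $\Z/2$-equivariant diagonal, and let $\delta\colon C\to C\otimes C$ be the Alexander--Whitney diagonal. Both are natural, so they commute with $\Gamma$. Let $\Z/2$ act on $U=E_1\otimes E_1\otimes E'$ by exchanging the first two factors. The composite
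\[
\omega=(y\otimes y\otimes y')(\nabla\otimes1)(1\otimes\delta z)\colon W\otimes\ov P\to U
\]
is a cocycle of degree $q$ in the total complex $\Hom_{\Z/2}(W,\Hom_R(\ov P,U))$. By Lemma \ref{l:ext}, the complex $\Hom_R(\ov P,U)$ has no cohomology in degrees at most $3$. The same then holds for the total complex, so $\omega$ is a coboundary.

Take linear functionals $\mu\colon E_1\to\F_2$ and $\mu'\colon E'\to\F_2$. Evaluating at $1\in\ov P_0$ and applying $\mu\otimes\mu\otimes\mu'$ is a cochain map from the total complex to $\Hom_{\Z/2}(W,\F_2)$. The latter has zero differential, so the image of $\omega$ is zero. By the definition of the Steenrod squares, its value on $w_q$ is
\[
\la Sq^0[\mu y]\cup[\mu'y'],z_*(1)\ra=(\mu\otimes\mu')\psi(1).
\]
Since $\mu$ and $\mu'$ are arbitrary, $\psi(1)=0$. This is a contradiction.
\end{proof}

To pass to arbitrary coefficients we use the integral Bockstein homomorphism $\beta$ in homology.

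\begin{lemma}\label{l:bockstein}
Let $j\ge1$, and suppose that all products of classes of degrees $2$ and $3$ vanish on $a\in H_{2j+1}(F;\F_2)$. Then $\la x^j,\beta a\ra=0$ for every abelian group $B$ and every $x\in H^2(F;B)$.
\end{lemma}

\begin{proof}
Let $L=(L_1\to L_0)$ be a free resolution of $B$ over $\Z$. A cocycle representing $x$ lifts to a chain map $C_{*+2}(F;\Z)\to L_*$. Its $j$-th cup power is a chain map $C_{*+2j}(F;\Z)\to(L^{\otimes j})_*$ that induces evaluation of $x^j$ on $H_{2j}(F;\Z)$. A linear functional on $H_0(L/2)$ or $H_1(L/2)$ defines a mod $2$ class on $F$ of degree $2$ or $3$. So the K\"unneth formula shows that $a$ maps to zero in $H_1(L^{\otimes j}/2)$. By naturality, $\beta a$ maps to zero in $H_0(L^{\otimes j})=B^{\otimes j}$.
\end{proof}

\subsection*{The group}

Proposition \ref{p:sq} controls only one element of $V$. We therefore enlarge $\Gamma$ so that each nonzero element of $V$ generates the whole module. Put
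\[
G=\la\Gamma,\gamma_1,\gamma_2\mid\gamma_ih^2\gamma_i^{-1}=h\ \ (h\in\Gamma,\ i=1,2)\ra.
\]
This is a double HNN extension of $\Gamma$. It contains $\Gamma$ and has a finite $15$-dimensional classifying space $BG$.

Every $g\in V$ can be written uniquely as $\sum g_\alpha^2t^\alpha$, where $\alpha$ runs over $\{0,1\}^4$ and $g_\alpha\in V$. The standard Frobenius splitting $\sigma(g)=g_0$ is additive and satisfies $\sigma(f^2g)=f\sigma(g)$. It is defined in the same way on the fraction field $k$ of $V$.

Let $A$ be the $\Z G$-module with one generator $v$ and the following finitely many relations. First, $2v=f_1v=\cdots=f_{10}v=0$, so that $gv$ makes sense for $g\in V$. Second,
\begin{equation}\label{e:rel}
(\gamma_1-\gamma_2)hv=\sigma(h)v,
\end{equation}
where $h$ runs over representatives of the cosets of the subgroup of squares in $\Gamma$.

\begin{lemma}\label{l:module}
The module $A$ is nonzero, and it is generated by $gv$ for every nonzero $g\in V$.
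\end{lemma}

\begin{proof}
Since $\gamma_ih^2=h\gamma_i$, relation \eqref{e:rel} holds for all $h\in\Gamma$. By additivity, $(\gamma_1-\gamma_2)gv=\sigma(g)v$ for all $g\in V$. If $g\ne0$, then for some $h\in\Gamma$ the element $hg$ is a Laurent polynomial in $t_1,\dots,t_4$ with constant term $1$. Now $\sigma(t^\alpha)$ is $t^{\alpha/2}$ if $\alpha\in2\Z^4$, and zero otherwise. So $\sigma^r(hg)=1$ for large $r$, and $v=(\gamma_1-\gamma_2)^rhgv$.

To see that $v\ne0$, let $\Omega$ be the direct sum of countably infinitely many copies of $k$, with $\Gamma$ acting by scalars. Let $\Omega'$ be the same group with the $k$-vector space structure $f\cdot w=f^2w$. Both spaces have countably infinite dimension. The first summand is a $16$-dimensional subspace $\Omega_1'\subset\Omega'$, and $\sigma$ is a linear map from $\Omega_1'$ to the first summand of $\Omega$. Choose a linear embedding $\gamma_2$ of $\Omega_1'$ into the sum of the other summands of $\Omega$. Then $\gamma_1=\gamma_2+\sigma$ is also an embedding. Extend both to linear isomorphisms $\Omega'\to\Omega$. This defines an action of $G$ on $\Omega$ in which the element $1$ of the first summand satisfies all relations of $A$.
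\end{proof}

Let $P$ be the Koszul complex of $2,f_1,\dots,f_{10}$ over $\Z\Gamma$. It is a free resolution of $V$.

\begin{lemma}\label{l:pair}
There is a finite simplicial pair $(N,\Lambda)$ with $N\simeq BG$, $\dim N=34$ and $\dim\Lambda=33$, such that $H^{34}_c(\wt N,\wt\Lambda;\Z)\cong A$. Moreover, there is a $\Z\Gamma$-linear chain map $P_*\to C^{34-*}_c(\wt N,\wt\Lambda)$ that induces the map $V\to A$, $g\mapsto gv$.
\end{lemma}

\begin{proof}
For a based complex, cochains will mean reduced cellular cochains with finite support. Given $r\in\Z\Gamma$, there is a based $\Gamma$-complex $X(r)$ with one free orbit of $2$-cells and one free orbit of $3$-cells whose coboundary is multiplication by $r$. Let $X'$ be the quotient of
\[
X(2)\wedge X(f_1)\wedge\cdots\wedge X(f_{10})
\]
by the kernel of the multiplication $\Gamma^{11}\to\Gamma$. This is a $\Gamma$-complex, free away from the base point, with cells in dimensions $22,\dots,33$. Its cochain complex is $P$, with $P_i$ in degree $33-i$. In particular, it has one orbit of top cells.

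Take the $32$-skeleton of $G_+\wedge_\Gamma X'$ and wedge it with one copy of $G_+\wedge S^{32}$ for each relation \eqref{e:rel}. Attach the orbit of $33$-cells by the sum of the old attaching map and a $\Z G$-linear combination of the new spheres. Choose this combination so that the coboundaries of the new generators are the relators \eqref{e:rel}. The top cohomology of the cochain complex of the resulting $G$-complex $X$ is $A$. Collapsing the new spheres gives a map $X\to G_+\wedge_\Gamma X'$, and hence a chain map from $P\subset\Z G\otimes_{\Z\Gamma}P$ to the cochains of $X$ that induces $g\mapsto gv$.

Up to homotopy, $EG\times_GX$ is obtained from $BG$ by attaching one cell for each free orbit of cells of $X$. So it is homotopy equivalent to a finite $33$-dimensional simplicial complex $\Lambda$. Let $N$ be the simplicial mapping cylinder of the projection $\Lambda\to BG$. Then $C_{*+1}(\wt N,\wt\Lambda)$ is chain equivalent over $\Z G$ to the reduced chain complex of $X$, and the lemma follows.
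\end{proof}

\begin{proof}[Proof of Theorem \ref{t:never}]
Apply the reflection group trick to the pair of Lemma \ref{l:pair}. We get a finite aspherical complex $K$ of dimension $34$ with fundamental group $\pi$. Since $H_{34}(N,\Lambda;A)\cong\Hom_{\Z G}(A,A)\ne0$, Lemma \ref{l:reflection} gives $\hd\pi=34$.

Suppose that a closed $n$-manifold $M$ with fundamental group $\pi$ has $\cat M>(n+33)/2$. Since $\cat M\le n$, we have $n\ge34$. By Corollary \ref{c:upper}, $n=34+2j$ and $\cat M=34+j$ for some $j\ge0$. Let $x$ and $\lambda\ne0$ be as in Proposition \ref{p:equality}. By Lemma \ref{l:reflection} there is a chamber for which the composite
\[
\lambda_0\colon A\to H^{34}_c(\wt K;\Z)\xrightarrow{\ \lambda\ }B^{\otimes j}
\]
is nonzero. As $2A=0$ and $B^{\otimes0}=\Z$, we have $j\ge1$. Identify $G$ with the stabilizer of this chamber. The map $\lambda_0$ commutes with $G$ up to the signs given by the orientation character of $M$, so its kernel is a submodule. By Lemma \ref{l:module},
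\begin{equation}\label{e:nonzero}
\lambda_0(gv)\ne0\quad\text{for all nonzero }g\in V.
\end{equation}

Lemma \ref{l:pair}, the map \eqref{e:chamber}, the map $\wt u^*$ and the cap product with the fundamental cycle of $\wt M$ give a chain map
\[
P_*\to C_c^{34-*}(\wt N,\wt\Lambda)\to C_c^{34-*}(\wt K)
\to C_c^{34-*}(\wt M)\to C_{*+2j}(\wt M).
\]
It commutes with $\Gamma$ up to sign, so its reduction modulo $2$ is $R$-linear. Since $P$ is the tensor product of $\Z\xrightarrow{2}\Z$ with the Koszul complex of the $f_i$, we have $(P/2)_*=\ov P_*\oplus\ov P_{*-1}$. Restricting to the second summand, we obtain an $R$-linear chain map
\[
z\colon\ov P_*\to C_{*+2j+1}(\wt M;\F_2).
\]
The Bockstein homomorphism $H_1(P/2)\to H_0(P)$ is the identity of $V$. Hence
\[
\lambda_0(gv)=\la\wt x^{\,j},\beta z_*(g)\ra\quad\text{for all }g\in V.
\]
By Proposition \ref{p:sq} and Lemma \ref{l:bockstein}, the right-hand side vanishes for some nonzero $g$. This contradicts \eqref{e:nonzero}.
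\end{proof}

\end{document}
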